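\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\bS}{{\mathbf S}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\mob}{mob}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Twisted Hodge numbers of configuration spaces]{Twisted Hodge numbers of configuration spaces on affine and punctured varieties}
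\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth affine variety of even dimension, or a punctured projective surface with $b_1=0$, whose intersection form has rank $r$. We determine the multiplicity of every irreducible $S_n$-representation with fewer than $r$ boxes below the first row in the cohomology of the ordered configuration space of $n$ points on $X$. One product formula covers all $n$, all cohomological degrees and all Hodge types, and the bound on the number of boxes is sharp. The transposed statement holds in odd dimension, with at most $r/2$ boxes. We also prove a splitting theorem for blow-ups of surfaces, and we compute the multiplicities of the standard representation for punctured Riemann surfaces of every genus.
\end{abstract}

\maketitle

\section{Introduction}

For a connected smooth complex quasi-projective variety $X$ of dimension $d\geq 1$, let $F(X,n)$ be the space of $n$ distinct labeled points on $X$, and let $\Conf^n(X)=F(X,n)/S_n$. A basic problem is to decompose $H^*(F(X,n))$ under $S_n$; see \cite[Problem~2.1]{farb}. Together with the mixed Hodge numbers, the answer is recorded by the symmetric function
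\begin{equation}
Z_X:=\sum_{n,a,b,i\geq 0}\ch H^{a,b;i}(F(X,n))\,x^ay^b(-u)^i,
\end{equation}
where $H^{a,b;i}$ is the part of $H^i$ of Hodge type $(a,b)$ and $\ch$ is the Frobenius characteristic. Write $p_k$ for the power sums, and set
\begin{equation}
\theta:=(xy)^du^{2d-1},\qquad \chi_X(x,y,u):=\sum_{a,b,i}h^{a,b;i}(X)\,x^ay^b(-u)^i.
\end{equation}
Huang's splitting theorem \cite[Thm.~1.4]{huang} states that
\begin{equation}\label{eq:huang}
Z_{Y-P}=Z_Y/(1+\theta p_1)
\end{equation}
for a class of non-compact varieties $Y$ that contains every smooth projective variety minus finitely many (at least one) points. This accounts for all punctures after the first, and leaves open the value of $Z_Y$.

The difficulty comes from the map $H_c^*(X)\to H^*(X)$. When it vanishes, $Z_X$ is known \cite{cohentaylor,arabia,petersen}, and for $X=\C$ the multiplicities have been studied in detail \cite{chen,geisler}. When it does not vanish, one has Getzler's formula for the specialization $u=1$ \cite{getzler}, computations for the trivial representation \cite{knudsen,dck,maguire,cheonghuang,huangramos}, and low-degree and asymptotic results such as \cite{pagaria}. Huang and Ramos \cite{huangramos} proved the generating function conjectured in \cite{huang} for $\Conf^n$ of a punctured curve, and proposed finding an equivariant version.

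In this paper we find equivariant generating functions when $H_c^*(X)\to H^*(X)$ is nonzero. The larger the rank of this map, the more representations we reach.

\subsection{Main results}

\begin{definition}\label{def:range}~
\begin{itemize}
\item[(i)] We say $X$ is \emph{of affine type} if $H^i(X)=0$ for $i>d$. Its \emph{intersection rank} is the rank of $H^d_c(X)\to H^d(X)$.
\item[(ii)] Fix $d$ and $r$. The \emph{depth} of a partition $\mu$ is the number of its boxes outside the first row if $d$ is even, and outside the first column if $d$ is odd. Put $m_0=r-1$ if $d$ is even and $m_0=r/2$ if $d$ is odd.
\item[(iii)] We write $f\equiv_r f'$ if the coefficients of the Schur function $s_\mu$ in $f$ and $f'$ agree for every $\mu$ of depth at most $m_0$.
\end{itemize}
\end{definition}

Every smooth affine variety is of affine type. So is $M-P$ for a smooth projective surface $M$ with $b_1(M)=0$, and its intersection rank is $b_2(M)$. Note that (iii) puts no bound on $n=|\mu|$ or on the cohomological degree.

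\begin{theorem}[Product formula]\label{thm:A}
Let $X$ be of affine type with intersection rank $r$. Then
\begin{equation}\label{eq:main}
Z_X\equiv_r\prod_{k\geq 1}\exp\Bigl(\frac{(1-u^k)p_k}{k}\Bigr)(1+\theta^kp_k)^{\nu_k},
\end{equation}
where, with $\mob$ denoting the M\"obius function,
\begin{equation}
\nu_k=\frac1k\sum_{e\mid k}\mob(k/e)\,\frac{\chi_X(x^e,y^e,u^e)-1+u^e}{\theta^e}.
\end{equation}
\end{theorem}

For punctured projective surfaces with $b_1=0$, the same formula then holds for any positive number of punctures, by \eqref{eq:huang}.

We give two consequences. The space $F(X,n+m)/S_n$ is the total space of the family $\Conf^n(X-P^1-\dots-P^m)$ as the $m$ punctures move. Set
\begin{equation}
h^{(m)}_X:=\sum_{n,a,b,i}h^{a,b;i}\bigl(F(X,n+m)/S_n\bigr)\,x^ay^b(-u)^it^n,
\end{equation}
so that $h_X^{(0)}$ is the generating function studied in \cite{huang,huangramos}.

\begin{corollary}[Moving punctures]\label{cor:moving}
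Let $X$ be of affine type, of even dimension, with intersection rank $r$. For $0\leq m<r$,
\begin{equation}\label{eq:moving}
h_X^{(m)}=h_X^{(0)}\sum_{j=0}^m\binom mj\frac{(1-u)^{m-j}}{(1+\theta t)^j}\prod_{k=0}^{j-1}(\chi_X-1+u-k\theta),
\end{equation}
and
\begin{equation}\label{eq:h0}
h_X^{(0)}=\frac{1-u\theta t^2}{1-t}\prod_{i>0}\prod_{a,b}\left(\frac{1-x^ay^bu^i\theta t^2}{1-x^ay^bu^it}\right)^{(-1)^ih^{a,b;i}(X)}.
\end{equation}
\end{corollary}

For a partition $\lambda$, let $c_\lambda^{a,b;i}$ be the multiplicity of the irreducible representation $(n-|\lambda|,\lambda)$ in $H^{a,b;i}(F(X,n))$ for $n\gg0$. These are the stable multiplicities of \cite{church}.

\begin{corollary}[Stable multiplicities]\label{cor:stable}
Let $X$ be as in Corollary \ref{cor:moving}, and let $|\lambda|<r$. Then $\sum c_\lambda^{a,b;i}x^ay^b(-u)^i$ is the coefficient of $s_\lambda$ in
\begin{equation}\label{eq:stable}
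\bigl((1-t)h_X^{(0)}\bigr)\big|_{t=1}\cdot\prod_{k\geq1}\exp\Bigl(-\frac{u^kp_k}{k}\Bigr)\Bigl(1+\frac{\theta^kp_k}{1+\theta^k}\Bigr)^{\nu_k}.
\end{equation}
In particular, it is a rational function.
\end{corollary}

\begin{example}
For a K3 surface minus a point, this gives the stable multiplicities in every degree for all $|\lambda|\leq21$. Writing $c_\lambda^i=\sum_{a,b}c_\lambda^{a,b;i}$, the standard representation has
\[
\sum_ic^i_{(1)}u^i=\frac{(22u^2-u^4)(1-u^4)(1+u^5)^{22}}{(1-u^3)(1-u^2)^{22}}=22u^2+483u^4+22u^5+\cdots.
\]
\end{example}

For surfaces with arbitrary $b_1$, we obtain an analogue of \eqref{eq:huang} in which the point is blown up instead of removed.

\begin{theorem}[Splitting for blow-ups]\label{thm:B}
Let $M$ be a smooth projective surface, and let $r$ be the rank of the intersection form on the orthogonal complement of $H^1(M)\cdot H^1(M)$ in $H^2(M)$. Let $X$ be $M$ minus $s\geq1$ points, and let $\widetilde X$ be the blow-up of $X$ at a point. Then
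\begin{equation}
Z_{\widetilde X}\equiv_rZ_X\prod_{k\geq1}(1+\theta^kp_k)^{\beta_k},\qquad\beta_k=\frac1k\sum_{e\mid k}\frac{\mob(k/e)}{(xyu)^e}.
\end{equation}
\end{theorem}

\subsection{Punctured Riemann surfaces}
Let $\Sigma_{g,s}$ be a smooth projective curve of genus $g\geq1$ minus $s\geq1$ points. It is of affine type with intersection rank $2g$, so Theorem \ref{thm:A} determines the multiplicities of all partitions with at most $g$ boxes outside the first column. Partitions with a long first row behave differently. For the trivial representation, \cite{huangramos} gives
\begin{equation}\label{eq:HR}
h^{(0)}_{\Sigma_{g,s}}=\frac{\Phi_g\{(1-xyt^2)(1-xt)^g(1-yt)^g\}}{D_{g,s}},
\end{equation}
where $\Phi_g$ multiplies $t^j$ by $u^j$ for $j\leq g$ and by $u^{j-1}$ for $j\geq g+2$, and
\[
D_{g,s}=(1-t)(1+\theta t)^{s-1}(1-x^2yu^2t^2)^g(1-xy^2u^2t^2)^g.
\]
We determine the next case. Formula \eqref{eq:moving} acquires a correction term.

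\begin{theorem}\label{thm:C}
Let $X=\Sigma_{g,s}$, and let $\gamma_g$ be the coefficient of $t^g$ in $(1-xyt^2)(1-xt)^g(1-yt)^g$. Then
\begin{equation}
\begin{aligned}
h^{(1)}_X={}&h_X^{(0)}\Bigl(1-u+\frac{\chi_X-1+u}{1+\theta t}\Bigr)\\
&-\frac{(1-u)\,\theta t}{D_{g,s}}\Bigl(\gamma_gu^gt^g-(xy)^{g+1}u^{2g+1}t^{2g+2}(1-\theta t)\Bigr).
\end{aligned}
\end{equation}
\end{theorem}

The multiplicities of the standard representation in $H^{a,b;i}(F(X,n))$ then have generating function $t\,h_X^{(1)}-h^{(0)}_X+1$.

\subsection{Remarks about our results}

\subsubsection{}
We do not determine all of $Z_X$, and we do not treat compact varieties. However, \eqref{eq:main} cannot hold in a larger depth in general.

\begin{proposition}\label{prop:sharp}
Suppose that $H^{>0}(X)=H^d(X)$ is pure of weight $d$, and that its dimension equals the intersection rank $r>0$. Then the two sides of \eqref{eq:main} differ at a partition of depth $m_0+1$.
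\end{proposition}

This applies to $\Sigma_{g,1}$ and to once-punctured projective surfaces with $b_1=0$.

\subsubsection{}
At $u=1$, the right side of \eqref{eq:main} is the equivariant Hodge--Euler characteristic computed in \cite{getzler}. The theorem locates each of its terms in a cohomological degree. Dividing by $\exp(\sum p_k/k)$ gives the characters of the generators of the $\mathrm{FI}\sharp$-modules $H^i(F(X,-))$ of \cite{cef}, in the same range of partitions. These are the invariants $C_{X,i}$ of \cite{huang}.

\subsection{Methods and organization}
We start from the Cohen--Taylor--Totaro spectral sequence. Its first page, summed over $n$, is a Chevalley--Eilenberg complex built from a free Lie algebra; we take this point of view from \cite{getzler,knudsen,petersen}. For $X$ of affine type it is the Koszul complex of infinitely many quadrics, one for each Lie word of length at least two.

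We show that these quadrics behave like a regular sequence in small depth. After a degeneration, they form a subsystem of the quadrics that define the Littlewood complexes of Sam, Snowden and Weyman \cite{ssw}. The long row or column of $\mu$ enters through a single vector of commuting variables, and this is why $n$ can be arbitrary.

Section \ref{sec:prelim} sets up the spectral sequence. Section \ref{sec:resolution} proves the acyclicity statement and computes the second page (Propositions \ref{prop:KV} and \ref{prop:E2}). Section \ref{sec:proof} deduces the results above.

\section*{Notation}
Cohomology has complex coefficients. We replace every mixed Hodge structure by its associated bigraded vector space, which is an exact tensor functor. Thus our vector spaces are graded by degree and Hodge type, and the parity of a class is that of its degree. Symmetric and exterior powers of super vector spaces follow the sign rule. For a symmetric function $f$ without constant term, $\Exp(f)=\exp(\sum_{k\geq 1}f^{[k]}/k)$, where $f^{[k]}$ results from $x,y,u,p_j\mapsto x^k,y^k,u^k,p_{jk}$.

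Adding a box never decreases depth. Hence the $s_\mu$ of depth greater than $m_0$ span an ideal, and congruences $\equiv_r$ can be multiplied.

\section{Preliminaries}\label{sec:prelim}

\subsection{Symmetric sequences}\label{sec:symseq}
A symmetric sequence $M$ consists of a graded $S_n$-representation $M(n)$ for each $n\geq0$. We define $\ch M$ with the same weights $x^ay^b(-u)^i$ as in $Z_X$. For the induction product, $\ch(M\otimes N)=\ch M\cdot\ch N$, and $\ch\Sym M=\Exp(\ch M)$ if $M(0)=0$.

For a super vector space $W$, put $M(W)=\bigoplus_n(M(n)\otimes W^{\otimes n})_{S_n}$. This is an exact tensor functor of $M$. Let $W=\C w\oplus W'$. We call the degree of an element of $M(W)$ in $W$ its \emph{length}, and its degree in $W'$ its \emph{level}.

The irreducible representation $\mu$ contributes the Schur module $\bS_\mu W$ if $W$ is even, and the Schur module of the transpose of $\mu$ if $W$ is odd. So if all of $W$ has the parity of $d$ and $\dim W'\geq m$, then $\mu$ contributes in some level $\leq m$ exactly when its depth is at most $m$.

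\subsection{Trees and free Lie algebras}
Let $\cL(n)$ be the top cohomology of $F(\C^d,n)$, for $n\geq1$. It has degree $(n-1)(2d-1)$ and type $((n-1)d,(n-1)d)$. It is spanned by the products of the Arnold generators $g_{ij}$ over the edges of a tree on $n$ vertices. Deleting one edge in all possible ways, with the signs of a derivation, defines an odd map
\[
\delta:\cL\to\Sym^2\cL.
\]
By Cohen's theorem \cite{cohen} (see also \cite{sinha}), $\cL(W)$ is, up to a reversal of parity, the graded dual of the free Lie superalgebra $\ff$ on the parity reversal of $W^*$, and $\delta$ is dual to the bracket. In particular $\cL(n)=\mathrm{sgn}\otimes\mathrm{Lie}_n$, and the character formula for $\mathrm{Lie}_n$ gives
\begin{equation}\label{eq:L}
L:=\ch\cL=\frac1\theta\sum_{k\geq1}\frac{\mob(k)}k\log(1+\theta^kp_k)=p_1-\theta s_2+\cdots.
\end{equation}

\begin{lemma}\label{lem:lie}
Let $W=\C w\oplus W'$, and let $\cL'\subseteq\cL(W)$ be the part of positive level.
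\begin{itemize}
\item[\textup{(i)}] If $w$ is odd, then $\cL(W)=\C w\oplus\cL'$. If $w$ is even, then $\cL(W)=\C w\oplus\C\eta\oplus\cL'$, where $\delta\eta=w^2$.
\item[\textup{(ii)}] The composite $\cL_{\geq2}(W)\xrightarrow{\delta}\Sym^2\cL(W)\to\Sym^2(\C w\oplus\cL')$ is injective, where the second map sets $\eta=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $e\in\ff$ be dual to $w$, and let $\ff'$ be the part of positive level. The subalgebra generated by $e$ has basis $e$ if $e$ is even, and basis $e,[e,e]$ if $e$ is odd. This proves (i). The dual of (ii) says that brackets of elements of $\C e\oplus\ff'$ span $[\ff,\ff]$. This follows from $[[e,e],f]=2[e,[e,f]]$ for odd $e$.
\end{proof}

\subsection{The spectral sequence}
Let $\Delta\in H^{2d}(X^2)$ be the class of the diagonal. It is graded symmetric, and under Poincar\'e duality it corresponds to the map $H_c^*(X)\to H^*(X)$.

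\begin{theorem}[{\cite{cohentaylor,totaro}; see \cite[\S2]{huang}}]\label{thm:ss}
There is an $S_n$-equivariant spectral sequence converging to $H^*(F(X,n))$, with
\[
E_1(X)(n)=\bigoplus_\pi\bigotimes_{B\in\pi}H^*(X)\otimes\cL(B),
\]
where $\pi$ runs over the set partitions of $\{1,\dots,n\}$. It is multiplicative, natural for the maps that forget points, and compatible with mixed Hodge structures. The differential $d_k$ raises the total degree by $1$ and the number of blocks by $k$. The differential $d_1$ kills $H^*(X^n)$ and sends $g_{ij}$ to the pullback of $\Delta$ along the coordinates $i,j$. If every $H^i(X)$ is pure of weight $i$, then $E_2=E_\infty$.
\end{theorem}

The last assertion applies to a smooth projective variety minus one point. In terms of symmetric sequences,
\begin{equation}\label{eq:E1}
E_1(X)=\Sym(H^*(X)\otimes\cL),\qquad d_1(\alpha\otimes\ell)=\pm\bigl(\Delta\cdot(\alpha\otimes1)\bigr)\otimes\delta\ell,
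\end{equation}
and $d_1$ is a derivation.

\section{An explicit resolution}\label{sec:resolution}

\subsection{Systems of quadrics}
Let $V_0$ be an ordinary vector space with basis $v_1,\dots,v_r$, and let $q=\sum q^{kl}v_k\otimes v_l$ be a nondegenerate tensor. If $q$ is symmetric, put $Q(E)=\Sym^2E$ and $m_0=r-1$. If $q$ is skew, put $Q(E)=\bigwedge^2E$ and $m_0=r/2$. Here $E$ is any super vector space. In both cases,
\[
ee'\longmapsto\sum q^{kl}(v_k\otimes e)(v_l\otimes e')
\]
defines a map $Q(E)\to\Sym^2(V_0\otimes E)$. For $Z\subseteq Q(E)$, let
\[
K_q(E,Z)=\Sym(V_0\otimes E)\otimes{\textstyle\bigwedge^\bullet}Z
\]
be the Koszul complex. We call a Koszul complex \emph{acyclic} if it has no homology in positive Koszul degree.

The complex $K_q(E):=K_q(E,Q(E))$ is a complex of Schur functors in $E$, so
\[
K_q(E)=\bigoplus_\lambda\bS_\lambda E\otimes K_q^\lambda.
\]
The $K_q^\lambda$ are the Littlewood complexes, and their homology is computed in \cite{ssw}. We include a direct proof of the case we need.

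\begin{lemma}\label{lem:littlewood}
If $|\lambda|-\lambda_1\leq m_0$, then $K_q^\lambda$ is acyclic.
\end{lemma}

\begin{proof}
We use induction on $r$. If $r\leq1$, then $\lambda$ has at most one row and we may take $E=\C$. There is then either no equation or one nonzero equation, so the claim holds.

Let $r\geq2$, and let $\bar q$ be a nondegenerate tensor of rank $r-2$ with the same symmetry as $q$. We first note that
\begin{equation}\label{eq:smaller}
K_{\bar q}^\kappa\text{ is acyclic whenever }|\kappa|\leq m_0.
\end{equation}
This is trivial for empty $\kappa$. It follows from the induction hypothesis in the skew case, and also in the symmetric case if $\kappa_1\geq2$. In the symmetric case with $\kappa_1=1$, Pieri's rule shows that $K^\kappa_{\bar q}$ has no terms in positive Koszul degree.

Now let $E=\C e_0\oplus E'$ be even, with $\dim E'=m_0$, and let $m\leq m_0$. It suffices to prove that the part of $K_q(E)$ of degree $m$ in $E'$ is acyclic. Let $R=\Sym(V_0)/(q)$ in the symmetric case and $R=\Sym(V_0)$ in the skew case, where $V_0$ stands for $V_0\otimes e_0$. We have $Q(E)=Q(\C e_0)\oplus e_0E'\oplus Q(E')$. Since $q$ is a nonzerodivisor in the symmetric case, the part in question is quasi-isomorphic to the degree $m$ part $C_\bullet$ of
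\[
R\otimes\Sym(V_0\otimes E')\otimes{\textstyle\bigwedge^\bullet}\bigl(e_0E'\oplus Q(E')\bigr).
\]
This is a complex of finite free $R$-modules in degrees $0,\dots,m$. The ring $R$ is Cohen--Macaulay of dimension $r-1$ or $r$, which is at least $m$.

A closed point $\xi\neq0$ of $\Spec R$ is an isotropic vector in $V_0^*$. At $\xi$, the equations $e_0E'$ become the independent linear forms $v_\xi\otimes E'$, where $v_\xi=(\xi\otimes1)q\neq0$. The image of $q$ in $(V_0/\C v_\xi)^{\otimes2}$ is the restriction of the form $q$ to $\xi^\perp$. Its radical is $\C\xi$, so it has rank $r-2$. Thus the fiber of $C_\bullet$ at $\xi$ is quasi-isomorphic to the degree $m$ part of $K_{\bar q}(E')\otimes\Sym E'$, which is acyclic by \eqref{eq:smaller}.

By Nakayama's lemma, $H_i(C_\bullet)$ is supported at the origin for $i>0$. The acyclicity lemma of Peskine and Szpiro \cite{ps} says that a complex of finite free modules over a local ring is acyclic if its length is at most the depth of the ring and its higher homology has finite length. Applying it at the origin finishes the proof.
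\end{proof}

Next we pass to subsystems.

\begin{lemma}\label{lem:subsystem}
Let $E=\C e_0\oplus E'$ be a super vector space graded by length and level, with $e_0$ even of level $0$ and $E'$ in positive levels. Assume that all lengths are positive and that each length is finite-dimensional. If $Z\subseteq Q(E)$ is homogeneous for length, level and parity, then $K_q(E,Z)$ is acyclic in levels $\leq m_0$.
\end{lemma}

\begin{proof}
The module $\bS_\lambda E$ lives in levels $\geq|\lambda|-\lambda_1$, so the case $Z=Q(E)$ follows from Lemma \ref{lem:littlewood}. In bounded length only finitely many equations matter, so we may remove them one at a time. Let $K=K_q(E,Z)$ and $K'=K_q(E,Z\oplus\C f)$ with $f$ homogeneous. Suppose $K'$ is acyclic in levels $\leq m_0$, and let $i>0$.

If $f$ is even, then $H_i(K)/fH_i(K)$ embeds in $H_i(K')$. So a class in $H_i(K)$ of level $\leq m_0$ is $f$ times a class of smaller length and no greater level. It vanishes by induction on the length.

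If $f$ is odd, then $K'=K[z]$ with $z$ even and $dz=f$. We have an exact sequence of complexes
\[
0\to K\to K'\xrightarrow{\partial/\partial z}K'\to0,
\]
where $\partial/\partial z$ lowers the Koszul degree by one and does not raise the level. In the long exact sequence, $H_i(K)$ lies between two copies of $H_i(K')$, and both vanish in the relevant levels.
\end{proof}

\subsection{Main derivation}
Let $V$ be an $r$-dimensional Hodge-graded space in degree $d$, with signed Hodge polynomial $\chi_V$. Let $\Delta_V\in V\otimes V$ be nondegenerate, graded symmetric, and of type $(d,d)$. Consider the complex of symmetric sequences
\[
K_V:=\Sym(V\otimes\cL)\otimes\Sym(\cL_{\geq2}),
\]
whose differential kills $V\otimes\cL$ and sends $\ell\in\cL_{\geq2}$ to $\Delta_V\otimes\delta\ell$. Let $C_V$ be the quotient of $\Sym(V\otimes\cL)$ by the ideal that these elements generate.

\begin{proposition}\label{prop:KV}
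The map $K_V\to C_V$ is a quasi-isomorphism on the isotypic components of depth at most $m_0$, and
\begin{equation}\label{eq:CV}
\ch C_V\equiv_r\Exp\bigl(\chi_VL+u(L-p_1)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $W=\C w\oplus W'$ have the parity of $d$. By \S\ref{sec:symseq}, the first claim says that $K_V(W)$ is acyclic in levels $\leq m_0$.

Let $V_0$ be $V$ regarded as an even space, and let $E$ be $\C w\oplus\cL'$ with parity shifted by $d$. Then $V\otimes(\C w\oplus\cL')=V_0\otimes E$, and $e_0:=w$ is even in $E$. The tensor $\Delta_V$ gives a tensor $q$ on $V_0$, which is symmetric if $d$ is even and skew if $d$ is odd. Accordingly $\Sym^2(\C w\oplus\cL')=Q(E)$. By Lemma \ref{lem:lie}(ii), $\delta$ identifies $\cL_{\geq2}(W)$, up to parity, with a homogeneous subspace $Z\subseteq Q(E)$.

If $d$ is odd, then $K_V(W)=K_q(E,Z)$. If $d$ is even, filter $K_V(W)$ by the powers of the ideal generated by $V\otimes\eta$. This filtration is finite in each length, and its associated graded complex is $\Sym(V\otimes\eta)\otimes K_q(E,Z)$. In both cases Lemma \ref{lem:subsystem} gives the claim.

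For \eqref{eq:CV}, raise the exponent of $u$ on the generators $\cL_{\geq2}$ by one, and keep their parity. The differential now preserves the exponents of $x,y,u$ and reverses parity. So $K_V$ and its homology have the same signed character, which is the right side of \eqref{eq:CV}.
\end{proof}

We now place $K_V$ inside the spectral sequence.

\begin{proposition}\label{prop:E2}
Suppose that $H^{>0}(X)=V\oplus H'$ and $\Delta=\Delta_V+\Delta'$, with $(V,\Delta_V)$ as above and $\Delta'\in H'\otimes H'$. Suppose also that
\begin{equation}\label{eq:hyp}
\Delta\cdot(V\otimes1)=0,\qquad\Delta\cdot(H'\otimes1)\subseteq H'\otimes H'.
\end{equation}
Then $B:=\Sym(H'\otimes\cL)$ is a subcomplex of $E_1(X)$. If $C\subseteq\Sym(V\otimes\cL)$ is a graded equivariant lift of $C_V$, then the inclusion
\begin{equation}\label{eq:incl}
B\otimes\Sym(1\otimes\cL(1))\otimes C\longrightarrow E_1(X)
\end{equation}
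is a quasi-isomorphism in depth at most $m_0$. Consequently,
\begin{equation}\label{eq:E2}
\ch E_2(X)\equiv_r\ch H(B)\cdot\Exp\bigl(p_1+\chi_VL+u(L-p_1)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
As algebras, $E_1(X)=B\otimes\Sym(1\otimes\cL(1))\otimes K_V$. By \eqref{eq:E1} and \eqref{eq:hyp}, the differential preserves $B$ and kills $V\otimes\cL$ and $1\otimes\cL(1)$. Hence \eqref{eq:incl} is a chain map.

Filter both sides by the number of factors from $H'\otimes\cL$. The filtration is finite for each $n$. The differential of $B$ raises this number, and so does the second term of
\[
d_1(1\otimes\ell)=\Delta_V\otimes\delta\ell+\Delta'\otimes\delta\ell.
\]
The associated graded map is therefore $C\to K_V$, tensored with a complex whose differential is zero. By Proposition \ref{prop:KV}, the homology of the cone of $C\to K_V$ lies in depth greater than $m_0$. Tensoring does not decrease depth, which proves the first claim. Formula \eqref{eq:E2} then follows from \eqref{eq:CV}.
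\end{proof}

\section{Proof of our results}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:A}}
\begin{proof}
Since $X$ is of affine type, $\Delta$ lies in $H^d\otimes H^d$, and $\Delta\cdot(\alpha\otimes1)=0$ for every $\alpha$ of positive degree. Let $V$ be the image of $H_c^d(X)\to H^d(X)$. The tensor $\Delta$ is graded symmetric and represents this map, so it is a nondegenerate element of $V\otimes V$. Let $H'$ be any graded complement of $V$ in $H^{>0}(X)$. Proposition \ref{prop:E2} applies with $\Delta'=0$, and $B$ has zero differential. Thus
\begin{equation}\label{eq:pleth}
\ch E_2(X)\equiv_r\Exp\bigl((1-u)p_1+(\chi_X-1+u)L\bigr).
\end{equation}
By \eqref{eq:L}, the right side is the product in \eqref{eq:main}.

It remains to show that the later differentials vanish in depth at most $m_0$. Consider a class $\alpha\otimes\ell$ with one block and $\deg\alpha\geq1$. Its image under $d_k$ has $k+1$ blocks, and the factors from $H^*(X)$ have total degree
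\[
\deg\alpha+1+k(2d-1)\geq2+k(2d-1)>(k+1)d.
\]
There are no such classes, so $\alpha\otimes\ell$ is a permanent cycle. So is the unit class $1\otimes\cL(1)$. A product of classes on disjoint blocks is a cup product of their pullbacks. By naturality and multiplicativity, the whole image of \eqref{eq:incl} therefore consists of permanent cycles. This image spans $E_2(X)$ in depth at most $m_0$. The differentials are equivariant, so $E_2=E_\infty$ on these isotypic components.
\end{proof}

\subsection{Proof of Corollaries \ref{cor:moving} and \ref{cor:stable}}
\begin{proof}
The Hodge polynomial of $F(X,n+m)/S_n$ is the Hall pairing $\langle Z_X,s_np_1^m\rangle$. It involves only partitions of depth at most $m$. It equals $m!$ times the coefficient of $t^n\sigma^m$ after the substitution
\begin{equation}\label{eq:subst}
p_1\mapsto t+\sigma,\qquad p_k\mapsto t^k\quad(k\geq2).
\end{equation}
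At $\sigma=0$, the series $L$ becomes $t-\theta t^2$, and \eqref{eq:pleth} gives \eqref{eq:h0}. Restoring $\sigma$ multiplies the product in \eqref{eq:main} by
\[
e^{(1-u)\sigma}\Bigl(1+\frac{\theta\sigma}{1+\theta t}\Bigr)^{\nu_1}.
\]
Expanding this factor gives \eqref{eq:moving}.

For Corollary \ref{cor:stable}, write the product in \eqref{eq:main} as $\Exp(p_1)\,G$. The series $G$ has finitely many terms in each degree in $u$. Let $G^+$ be obtained from $G$ by $p_k\mapsto1+p_k$. For a fixed symmetric function $f$, in each degree in $u$ we have
\[
\langle\Exp(p_1)G,\,s_nf\rangle=\langle\Exp(p_1)G^+,\,f\rangle\qquad(n\gg0).
\]
The Jacobi--Trudi identity gives $s_{(n,\lambda)}=\sum_j(-1)^js_{n+j}\,s_{\lambda/(1^j)}$, and $\sum_j(-1)^js_{(1^j)}=\Exp(-p_1)$. The stable multiplicities are therefore given by $\langle G^+,s_\lambda\rangle$. Finally, $G^+$ is the series \eqref{eq:stable}.
\end{proof}

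\subsection{Proof of Theorem \ref{thm:B}}
\begin{proof}
By \eqref{eq:huang} we may assume $s=1$. Then $H^*(X)=H^*(M)/H^4(M)$, and the spectral sequences of $X$ and $\widetilde X$ degenerate at $E_2$.

In the orthogonal complement of $H^1\cdot H^1$, choose a Hodge-graded complement $V$ to the radical. It is nondegenerate of dimension $r$. Poincar\'e duality gives $V\cdot H^1(M)=0$, so $V$ annihilates $H^{>0}(X)$. Put $H'=H^1\oplus V^\perp\oplus H^3$, which is closed under products in $H^*(X)$. Expanding $\Delta$ in dual bases gives $\Delta=\Delta_V+\Delta'$ with $\Delta'\in H'\otimes H'$, and \eqref{eq:hyp} follows.

Blowing up adds one class $\varepsilon$ of type $(1,1)$. It has self-intersection $-1$ and annihilates $H^{>0}(M)$. For $\widetilde X$ we can thus use $V\oplus\C\varepsilon$ together with the same $H'$ and $\Delta'$, and hence the same complex $B$. Comparing the two instances of \eqref{eq:E2} gives $Z_{\widetilde X}\equiv_rZ_X\Exp(xyu^2L)$. Since $xyu^2/\theta=(xyu)^{-1}$, the theorem follows from \eqref{eq:L}.
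\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}
\begin{proof}
By \eqref{eq:huang} and \eqref{eq:subst}, an extra puncture replaces $h^{(0)}$ by $h^{(0)}/(1+\theta t)$, and $h^{(1)}$ by
\[
\frac{h^{(1)}}{1+\theta t}-\frac{\theta h^{(0)}}{(1+\theta t)^2}.
\]
It also replaces $\chi_X$ by $\chi_X-\theta$. The asserted formula is compatible with these changes, so we may assume $s=1$. Then $E_2=E_\infty$, and $h^{(1)}_X$ is the character of the cohomology of the level one part of $E_1(X)(W)$, where $W=\C w\oplus\C w'$ is even and $t$ counts the letter $w$.

\subsubsection*{Step 1} We describe level zero.

Let $v_1,\dots,v_{2g}$ be a basis of $V=H^1(X)$, and put $\alpha_k=v_k\otimes w$, $\beta_k=v_k\otimes\eta$ and $\zeta=1\otimes\eta$. The $\alpha_k$ generate an exterior algebra $\Lambda$. The $\beta_k$ and $1\otimes w$ generate a polynomial ring $S$, whose character is $1/D_{g,1}$. The level zero complex is $A=S\otimes\Lambda\otimes\bigwedge(\zeta)$, and $d\zeta=\omega\in\Lambda^2$ is a symplectic form on $V^*$. Thus
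\[
H(A)=S\otimes(N_0\oplus N_1\zeta),\qquad N_0=\Lambda/\omega\Lambda,\quad N_1=\ker(\omega:\Lambda\to\Lambda).
\]
This is the computation behind \eqref{eq:HR} in \cite{huangramos}. Recall that $N_0^j$ is a nonzero irreducible $\mathrm{Sp}(V)$-module for $0\leq j\leq g$, and vanishes for $j>g$. Hence the socle of the $\Lambda$-module $N_0$ is $N_0^g$. The socle of $N_1$ is $\Lambda^{2g}$.

\subsubsection*{Step 2} We write level one as a cone.

The level one part of $\cL(W)$ has a basis $\ell_j$, $j\geq0$, dual to the words $(\operatorname{ad}e)^je'$, where $e,e'$ are dual to $w,w'$. The character of $\ell_j$ is $(-\theta t)^j$. Since $\operatorname{ad}[e,e]=2(\operatorname{ad}e)^2$, the element $\delta\ell_j$ is a combination of $w\ell_{j-1}$ and $\eta\ell_{j-2}$ with nonzero coefficients, where terms with negative index are omitted.

Put $z_j=1\otimes\ell_j$. The level one complex is the direct sum of $Az_0$ and the cone of the $A$-linear map given by $d_1$ on the $z_j$ with $j\geq1$. Let $J$ be the kernel of the induced map
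\[
\bigoplus_{j\geq1}H(A)\,z_j\longrightarrow\bigoplus_{j\geq0}H(A)\otimes V\otimes\ell_j.
\]
The image of this map has character $-u$ times that of its source modulo $J$. Adding the characters of $H(A)z_0$, the kernel and the cokernel, we get
\begin{equation}\label{eq:cone}
h_X^{(1)}=h_X^{(0)}\Bigl(1-u+\frac{\chi_X-1+u}{1+\theta t}\Bigr)+(1-u)\ch J.
\end{equation}

\subsubsection*{Step 3} We compute $J$.

We may treat $N=N_0$ and $N=N_1$ separately. A homogeneous element $\sum_{j=1}^lf_jz_j$, with $f_j\in S\otimes N$ and $f_l\neq0$, lies in $J$ exactly when
\begin{equation}\label{eq:kernel}
\alpha_kf_j=c_j\beta_kf_{j+1}\qquad\text{for all }k\text{ and all }j\geq1.
\end{equation}
Here $f_{l+1}=0$, and the $c_j$ are nonzero constants. In particular, $f_l$ lies in $S$ tensored with the socle of $N$. If $l\geq3$, then $0=\alpha_k^2f_{l-2}$ is a nonzero multiple of $\beta_k^2f_l$, which is impossible. So $l\leq2$.

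Let $N=N_1$. Any $f_2\in S\otimes\Lambda^{2g}$ can occur, because $\Lambda^{2g-1}\subseteq N_1$ pairs perfectly with $\Lambda^1$. It determines $f_1$ up to $S\otimes\Lambda^{2g}$.

Let $N=N_0$. We claim $l=1$. Suppose $l=2$. Choose a point of $\Spec S$ at which $f_2\neq0$ and at which the $\beta_k$ define a vector $\xi\neq0$ in $V^*$. Evaluating \eqref{eq:kernel} there gives a nonzero $f\in N_0^{g-1}$ that is killed by the hyperplane $\ker\xi\subseteq\Lambda^1$. By irreducibility, $f$ has nonzero restriction to some Lagrangian $U\subseteq V^*$, and hence to a general one. So we may assume $\xi\notin U$. Then $\ker\xi$ surjects onto $U^*$, and $f|_U$ is a nonzero $(g-1)$-form on $U$ killed by every $1$-form. This is a contradiction.

Therefore $J$ has the same character as $S\otimes(N_0^gz_1\oplus\Lambda^{2g}\zeta z_1\oplus\Lambda^{2g}\zeta z_2)$. The characters of $N_0^g$ and $\Lambda^{2g}\zeta$ are $\gamma_gu^gt^g$ and $-(xy)^{g+1}u^{2g+1}t^{2g+2}$. Substituting in \eqref{eq:cone} proves the theorem.
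\end{proof}

\subsection{Proof of Proposition \ref{prop:sharp}}
\begin{proof}
Write the product in \eqref{eq:main} as $\Exp(p_1+\chi_VL+u(L-p_1))$, with $V=H^d(X)$. Every term in the exponent has weight at least its cohomological degree. Equality holds only for $p_1$, $\chi_Vp_1$ and $-u\theta s_2$. Extract the part in which weight and degree both equal $dn$, where $n$ is the number of points, and set $x=y=u=1$. The result is $\Exp((-1)^drp_1-s_2)$.

If $d$ is even, take $\mu=(2,1^r)$, which has depth $r$. For $k\geq2$, every Schur function in $\bigwedge^k\Sym^2$ has at least three columns. So the coefficient of $s_\mu$ is
\[
\dim\bS_{(2,1^r)}\C^r-\dim\bS_{(1^r)}\C^r=-1.
\]
If $d$ is odd and $r=2g$, take $\mu=(g+2)$, which has depth $g+1$. The predicted multiplicity is $(-1)^g$ times the coefficient of $t^{g+2}$ in $(1-t)^{2g}(1-t^2)$, namely $\binom{2g}{g+2}-\binom{2g}{g}$.

In both cases the product predicts a negative multiplicity.
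\end{proof}

\section{Further directions}

\begin{question}
Is there a closed formula for $h^{(m)}_{\Sigma_{g,1}}$ for every $m$, at least when $g$ is large compared with $m$?
\end{question}

For partitions with a long row in odd dimension, the variables $V\otimes w$ anticommute, so the localization in Lemma \ref{lem:littlewood} is not available. The kernel $J$ above is the resulting defect for $m=1$.

\begin{question}
Is there an analogue of Theorem \ref{thm:A} for compact surfaces?
\end{question}

For compact $X$, the class $\Delta$ has components in $H^0\otimes H^{2d}$ and $H^{2d}\otimes H^0$. Then \eqref{eq:hyp} fails, and the classes $V\otimes\cL_{\geq2}$ are no longer cycles.

\end{document}
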